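\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\wh}{\widehat}
\newcommand{\ii}{\mathrm i}
\newcommand{\MM}{\mathbb M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fr}{\mathfrak r}
\newcommand{\vo}{\mathtt o}
\newcommand{\vs}{\mathtt s}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\sffamily All correlation functions of the\\[1ex] Mathieu--Ragoucy stochastic model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the exclusion model with evaporation, condensation and two reservoirs introduced by Mathieu and Ragoucy. Its stationary one- and two-point functions were known explicitly, and the higher ones only through a recursion. We give a closed contour integral formula for every $n$-point function, for any lattice size and any reservoir rates. It covers the stationary state and, after a Laplace transform in time, the evolution from an arbitrary initial state.

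The formula determines how the mean field approximation fails. At distance $m$ from the left reservoir and at fixed separations, the ratio of an $n$-spin correlation to its mean field value decays as $m^{-n(n-1)/4}$, with an explicit amplitude. For separations of order $\sqrt m$, it tends to a Pfaffian of error functions that depends on none of the rates.

We also give the spectrum of the open chain and an $R$-matrix for the bulk dynamics.
\end{abstract}

\section{Introduction}

Exclusion processes coupled to reservoirs are among the few systems out of equilibrium whose stationary state can be described exactly. The usual tools are the matrix ansatz \cite{DEHP} and integrability, which also cover some models with evaporation and condensation \cite{DiSSEP}. Another route is open when the equations for the correlation functions close. Sch\"utz exhibited a large family of such reaction-diffusion processes and related their spectrum to that of an XXZ chain \cite{Sch95}. A closed hierarchy still has to be solved, however, and reservoirs couple each of its levels to the one below.

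Mathieu and Ragoucy \cite{MR} introduced a model of this kind, with three bulk rates and four boundary rates. They computed its stationary densities, currents and two-point functions, and gave a recursion for the $n$-point functions. They observed that the mean field approximation is not exact, and asked whether the model has an integrable structure. To our knowledge, no explicit expression has been given for $n\geq3$, or for the time evolution of general correlations, outside a special case where the stationary state factorises.

In this paper we solve the whole hierarchy. There are two main results.
\begin{itemize}
\item Every $n$-point spin correlation is expressed through contour integrals in at most $n$ variables. The integrand is a determinant, which carries the positions, times an explicit rational function whose size is bounded in terms of $n$ alone. Both reservoirs are included. The time-dependent solution is given by \eqref{eq:green} and \eqref{eq:full}, and the stationary one by \eqref{eq:Z} and \eqref{eq:stat}.
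\item For every $n$ we find the exact asymptotics \eqref{eq:asym} of the stationary correlations far from the left reservoir. It holds uniformly from neighbouring sites up to diffusive separations.
\end{itemize}

The starting point is that products of spins evolve as a totally asymmetric exclusion process (TASEP) with absorbing boundaries, in which each particle also carries a killing rate. This is an instance of the mechanism of \cite{Sch95}, and the same Hadamard change of basis was used for an annihilation process in \cite{AS}. Our determinant is that of Sch\"utz for the TASEP on $\mathbb Z$ \cite{Sch97}, in a form close to the one for passage times \cite{Joh,DW}. For exclusion processes on a half-line there are operator recursions \cite{TW}, as well as integral and Pfaffian formulas \cite{Zh,dG,Gar}. They do not include the killing term. This term cannot be factored out, because the boundary changes the number of particles. We handle it by following one marked empty site, which separates a Bethe wave function from a system of at most $n$ sites.

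The exponent $n(n-1)/4$ is that of Fisher's vicious walkers \cite{Fi}, whose relation with the TASEP on $\mathbb Z$ is studied in \cite{DPP}. Our amplitude is a lattice analogue of the harmonic function found in \cite{DF} for ordered exponential walks.

Section \ref{sec:model} recalls the model and derives its general properties. The time evolution is solved in section \ref{sec:time}, and the stationary correlations are deduced in section \ref{sec:stat}. They are compared with the mean field approximation in section \ref{sec:mf}.

\section{The model\label{sec:model}}

The lattice has $L\geq2$ sites, with occupation numbers $n_j\in\{0,1\}$. The Markov matrix of \cite{MR} is $\MM=B_1+\sum_{j=1}^{L-1}M_{j,j+1}+\bar B_L$, where
\begin{equation}
M=\begin{pmatrix}
-c_0-c_1-c_2&1+c_2-c_0&c_1+c_0-1&c_0\\
c_2&-1-c_1-c_2&1&c_1\\
c_1&1&-1-c_1-c_2&c_2\\
c_0&c_1+c_0-1&1+c_2-c_0&-c_0-c_1-c_2
\end{pmatrix},
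\end{equation}
\begin{equation}
B=\begin{pmatrix}-\alpha&\gamma\\ \alpha&-\gamma\end{pmatrix},\qquad
\bar B=\begin{pmatrix}-\delta&\beta\\ \delta&-\beta\end{pmatrix}.
\end{equation}
All seven parameters are non-negative, and $1-c_1\leq c_0\leq1+c_2$. We assume $c_1+c_2>0$. This removes only the point $c_0=1$, $c_1=c_2=0$, which is the free fermion case of \cite{DiSSEP}.

We use the bulk parameters
\begin{equation}
\begin{gathered}
a=2(c_0+c_1),\qquad b=2(1+c_2),\qquad p=2(1-c_0),\\
u=2(1+c_0),\qquad \nu=2(c_1+c_2),\qquad \kappa=a+b=u+\nu,
\end{gathered}
\end{equation}
and the boundary parameters
\begin{equation}
\begin{aligned}
g&=\gamma-\alpha,& h&=\alpha+\gamma-b,& \epsilon&=\kappa+h=a+\alpha+\gamma,\\
\wh g&=\beta-\delta,& \wh h&=\beta+\delta-a,& \wh\epsilon&=\kappa+\wh h=b+\beta+\delta.
\end{aligned}
\end{equation}
The numbers $a,b,u,\nu,\epsilon,\wh\epsilon$ are positive. The ratios used in \cite{MR} are $\Gamma=p/\kappa$, $\Lambda=g/\epsilon$ and $\wh\Lambda=\wh g/\wh\epsilon$.

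For $A\subset[1,L]$ we set $\sigma_A=\prod_{j\in A}\sigma_j$, with $\sigma_j=1-2n_j$. It is enough to compute the averages $\av{\sigma_A}$, since
\begin{equation}
\Big\langle\prod_{j\in A}n_j\Big\rangle=2^{-|A|}\sum_{S\subset A}(-1)^{|S|}\av{\sigma_S}.
\end{equation}

\subsection{General properties}

\subsubsection*{Evolution of the spin correlations}
Let $\vo=(1,1)$ and $\vs=(1,-1)$ be the row vectors representing $1$ and $\sigma$. Direct multiplication gives
\begin{equation}\label{eq:local}
\begin{aligned}
(\vo\otimes\vo)M&=0,& (\vo\otimes\vs)M&=-b\,\vo\otimes\vs+p\,\vs\otimes\vo,\\
(\vs\otimes\vo)M&=-a\,\vs\otimes\vo,& (\vs\otimes\vs)M&=-\nu\,\vs\otimes\vs,\\
\vs B&=g\,\vo-(\alpha+\gamma)\vs,& \vs\bar B&=\wh g\,\vo-(\beta+\delta)\vs,
\end{aligned}
\end{equation}
together with $\vo B=\vo\bar B=0$.

A \emph{cluster} of $A$ is a maximal segment contained in $A$, and $\cl(A)$ is the number of clusters. A \emph{move} $A\to A'$ acts on the leftmost element $x$ of one cluster. It replaces $x$ by $x-1$ if $x>1$, and deletes $x$ if $x=1$. We give it the weight $p$ in the first case and $g$ in the second. All sequences of moves from $A$ to $A'$ have the same total weight,
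\begin{equation}
\varpi(A,A')=g^{|A|-|A'|}\,p^{\|A\|-\|A'\|},\qquad \|A\|=\sum_{x\in A}(x-1).
\end{equation}
We put $\varpi(A,A')=0$ if there is no such sequence, and $\varpi(A)=\varpi(A,\emptyset)$. Finally, we define
\begin{equation}
E(A)=\nu|A|+u\cl(A)+h\,\ind{1\in A}.
\end{equation}

By \eqref{eq:local}, a cluster of length $r$ away from the boundaries has decay rate $b+\nu(r-1)+a=\nu r+u$. At the left boundary $b$ is replaced by $\alpha+\gamma$, and at the right boundary $a$ is replaced by $\beta+\delta$. Hence
\begin{equation}\label{eq:dual}
\frac{d}{dt}\av{\sigma_A}_t=-\big(E(A)+\wh h\,\ind{L\in A}\big)\av{\sigma_A}_t
+\sum_{A\to A'}\varpi(A,A')\av{\sigma_{A'}}_t+\wh g\,\ind{L\in A}\av{\sigma_{A\setminus\{L\}}}_t .
\end{equation}
The same count shows that $E(A)$ and $E(A)+\wh h\,\ind{L\in A}$ are positive for $A\neq\emptyset$.

\subsubsection*{Spectrum and left-right asymmetry}
Every off-diagonal term of \eqref{eq:dual} lowers $\sum_{x\in A}x$, so the system is triangular. The eigenvalues of $\MM$, with multiplicities, are therefore
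\begin{equation}
-E(A)-\wh h\,\ind{L\in A},\qquad A\subset[1,L].
\end{equation}
In particular the stationary state is unique. For $L\geq3$ the gap is
\[
\min\{\kappa,\ \epsilon,\ \wh\epsilon,\ \nu(L-1)+\alpha+\beta+\gamma+\delta\}.
\]

Moves go only to the left. The law of the first $\ell<L$ sites thus evolves autonomously, in a way that does not involve $L$, $\beta$ or $\delta$. This accounts for the asymmetry noticed in \cite{MR}.

\subsubsection*{Periodic lattice and $R$-matrix}
The bulk matrix derives from a solution of the Yang--Baxter equation, as one expects from \cite{Sch95}. We construct it by a Baxterisation \cite{Jo} followed by a twist \cite{Re}. Let $U$ be the matrix with rows $\vo,\vs$, and let $Q=\mathrm{diag}(0,1)$. Then \eqref{eq:local} reads
\begin{equation}\label{eq:conj}
(U\otimes U)M(U\otimes U)^{-1}=\mathsf e_{12}-aQ_1-(b-u)Q_2,\qquad
\mathsf e=|01\rangle\big(p\langle10|-u\langle01|\big).
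\end{equation}
One has $\mathsf e^2=-u\,\mathsf e$ and $\mathsf e_{12}\mathsf e_{23}\mathsf e_{12}=\mathsf e_{23}\mathsf e_{12}\mathsf e_{23}=0$. Thus $\exp(\tau\mathsf e)=1+f(\tau)\mathsf e$, where $f(\tau)=(1-e^{-u\tau})/u$ obeys $f(\tau+\tau')=f(\tau)+f(\tau')-uf(\tau)f(\tau')$. Expanding both sides, we get
\[
e^{\tau\mathsf e_{12}}e^{(\tau+\tau')\mathsf e_{23}}e^{\tau'\mathsf e_{12}}
=e^{\tau'\mathsf e_{23}}e^{(\tau+\tau')\mathsf e_{12}}e^{\tau\mathsf e_{23}} .
\]
This is the Yang--Baxter equation for $R^0_{ij}=\Pi_{ij}\exp((\tau_i-\tau_j)\mathsf e_{ij})$, where $\Pi$ is the permutation. Now set
\begin{equation}
R_{ij}(\tau_i,\tau_j)=\mathsf F_{ji}R^0_{ij}\mathsf F_{ij}^{-1},\qquad
\mathsf F_{ij}=\exp\big((b-u)\tau_iQ_j-a\tau_jQ_i\big).
\end{equation}
The matrix $R^0_{ij}$ commutes with $Q_i+Q_j$, hence with $\mathsf F_{ki}\mathsf F_{kj}$ and $\mathsf F_{ik}\mathsf F_{jk}$. It follows that
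\[
R_{12}R_{13}R_{23}=\mathsf F_{21}\mathsf F_{31}\mathsf F_{32}\;R^0_{12}R^0_{13}R^0_{23}\;(\mathsf F_{12}\mathsf F_{13}\mathsf F_{23})^{-1},
\]
and the reversed product has the same outer factors. So $R$ solves the Yang--Baxter equation. Moreover $R(\tau,\tau)=\Pi$, and the derivative of $\Pi R(\tau,0)$ at $\tau=0$ is \eqref{eq:conj}. The periodic model is therefore integrable. We do not need a reflection equation in what follows, and we do not claim one.

\subsubsection*{Asymmetric diffusion}
Our calculations use only \eqref{eq:local} and the positivity stated above. One may replace $\vs$ by $(2\rho,2\rho-2)$ and take the first two lines of \eqref{eq:local} as the definition of $M$. The hopping rates become $\rho(1-\rho)u+p(1-\rho)^2$ to the right and $\rho(1-\rho)u+p\rho^2$ to the left. If all bulk rates are positive at $\rho=\frac12$, they remain so for $\rho$ near $\frac12$. All formulas below for $\av{\sigma_A}$ then hold for this asymmetric model, with $\sigma_j=2(\rho-n_j)$, $g=2\rho\gamma-2(1-\rho)\alpha$ and $\wh g=2\rho\beta-2(1-\rho)\delta$.

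\section{Time-dependent correlation functions\label{sec:time}}

On functions of the subsets of $[1,\ell]$, we define
\begin{equation}
(HF)(A)=E(A)F(A)-\sum_{A\to A'}F(A'),\qquad (P_\ell F)(A)=\ind{\ell\in A}F(A).
\end{equation}
The building block of the solution is the Green function
\begin{equation}
G_z^{\ell,\eta}=(z+H+\eta P_\ell)^{-1},\qquad \mathrm{Re}\,z>0,\quad \eta>-\kappa.
\end{equation}
The diagonal entries of the triangular matrix $z+H+\eta P_\ell$ have positive real part for $A\neq[1,\ell]$. This will also be true for $A=[1,\ell]$ in every case that we use. That set has a single move, so
\begin{equation}\label{eq:fullset}
G_z^{\ell,\eta}([1,\ell],A')=\frac{\ind{A'=[1,\ell]}+G_z^{\ell,\eta}([2,\ell],A')}{z+E([1,\ell])+\eta}.
\end{equation}
Also $G_z^{\ell,\eta}(A,A')=0$ if $|A'|>|A|$. It remains to treat the sets with at most $n$ elements, for a fixed $n<\ell$.

\subsection{Formula for the Green function}

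\subsubsection*{Coordinates}
Let $X\subset[1,\ell]$ with $|X|\leq n$. We mark the $(n-|X|+1)$-th site that is not in $X$, counted from the left, and call its position $k+1$. Exactly $n-k$ elements of $X$ lie to its right. We write them $x_{k+1}<\dots<x_n$, and put $\lambda_i=x_i-i$ and $S=X\cap[1,k]$. This is a bijection $X\leftrightarrow(k,S,\lambda)$ onto the triples with
\begin{equation}
0\leq k\leq n,\qquad S\subset[1,k],\qquad 1\leq\lambda_{k+1}\leq\dots\leq\lambda_n\leq\ell-n.
\end{equation}
When $|X|=n$, the marked site is the first site outside $X$, and $S=[1,k]$.

\subsubsection*{Determinant}
We set $\phi_r(w)=w^{-r}$ for $0\leq r<\ell-n$, and $\phi_{\ell-n}(w)=w^{n+1-\ell}/(w+\eta)$. Then
\begin{equation}\label{eq:D}
D_k(\lambda)=\det\Big[\phi_{\lambda_i}(w_j)\,(w_j-u)^{j-i}\Big]_{k<i,j\leq n},\qquad D_n=1.
\end{equation}

\subsubsection*{Amplitude}
Consider the finite acyclic graph whose vertices are the pairs $(k,S)$. It has an arrow $(k,S)\to(k,T)$ for each move $S\to T$, and an arrow $(k,S)\to(k+1,S\cup\{k+1\})$ if $k<n$. We define
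\begin{equation}\label{eq:Psi}
\Psi_z(k,S\,|\,k',S')=\sum_{\pi}\ \prod_{(r,T)\in\pi}\frac1{z+E(T)+Y_r},\qquad
Y_r=\sum_{j=r+1}^n(\kappa-w_j).
\end{equation}
The sum is over the directed paths $\pi$ from $(k,S)$ to $(k',S')$. The product is over all vertices of $\pi$, ends included. The amplitude depends neither on $\lambda$, nor on $\ell$, nor on $\eta$.

\subsubsection*{Result}
Let $\cC$ be a positively oriented circle in the half-plane $\mathrm{Re}\,w<\kappa$ that surrounds $0$, $u$ and $-\eta$. \emph{For all $X\leftrightarrow(k,S,\lambda)$ and $X'\leftrightarrow(k',S',\lambda')$, we have}
\begin{equation}\label{eq:green}
G_z^{\ell,\eta}(X,X')=\oint_{\cC}\!\cdots\!\oint_{\cC}
D_k(\lambda)\,\Psi_z(k,S\,|\,k',S')\prod_{j=k'+1}^nw_j^{\lambda'_j-1}\prod_{j=k+1}^n\frac{dw_j}{2\pi\ii}.
\end{equation}
The right-hand side is zero if $k>k'$.

\subsection{Proof of the formula}

Fix $X'$, and call $F(X)=F(k,S,\lambda)$ the right-hand side of \eqref{eq:green}. We must show that
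\begin{equation}\label{eq:goal}
\big((z+H+\eta P_\ell)F\big)(X)=\ind{X=X'}.
\end{equation}
We drop $(k',S')$ from the notation for $\Psi_z$. Its denominators have positive real part when all $w_j$ are on or inside $\cC$, so $\Psi_z$ is holomorphic there.

Call an index $i>k$ \emph{free} if $i=k+1$ or $\lambda_{i-1}<\lambda_i$. Let $\lambda^{(i)}$ be $\lambda$ with $\lambda_i$ lowered by one. The moves of $X$ are of three types:
\begin{itemize}
\item[(a)] $(k,S,\lambda)\to(k,T,\lambda)$, for a move $S\to T$;
\item[(b)] $(k,S,\lambda)\to(k,S,\lambda^{(i)})$, for $i$ free and $\lambda_i>1$;
\item[(c)] $(k,S,\lambda)\to(k+1,S\cup\{k+1\},(\lambda_{k+2},\dots,\lambda_n))$, if $\lambda_{k+1}=1$.
\end{itemize}
No cluster crosses the marked site, so $E(X)=E(S)+\nu(n-k)+u\,\#\{i\text{ free}\}$.

\subsubsection*{Bulk equation}
Let $D^{[i]}$ be the determinant \eqref{eq:D} with the entry $(i,j)$ multiplied by $w_j$ for every $j$. The expansion over permutations gives $\sum_iD^{[i]}=(\sum_{j>k}w_j)D_k(\lambda)$.

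If $i$ is not free, multiplying row $i$ by $w_j-u$ turns it into row $i-1$. Hence $D^{[i]}=uD_k(\lambda)$. If $i$ is free, the relation $w\phi_r=\phi_{r-1}-\eta\ind{r=\ell-n}\phi_r$ gives
\[
D^{[i]}=D_k(\lambda^{(i)})-\eta\ind{\lambda_i=\ell-n}D_k(\lambda).
\]
There is one free index with $\lambda_i=\ell-n$ if $\ell\in X$, and none otherwise. Using $\kappa=u+\nu$, we obtain
\begin{equation}\label{eq:bethe}
\big(E(X)-E(S)+\eta\ind{\ell\in X}\big)D_k(\lambda)-\sum_{i\text{ free}}D_k(\lambda^{(i)})=Y_k\,D_k(\lambda).
\end{equation}

When $\lambda_{k+1}=1$, the term $i=k+1$ of this sum is not a move of type (b). It drops out after integration. Indeed, the first row of $D_k(\lambda^{(k+1)})$ then consists of the polynomials $(w_j-u)^{j-k-1}$. In the expansion along that row, the $j$-th term of the integrand is holomorphic in $w_j$ inside $\cC$.

Separating the first vertex of the paths in \eqref{eq:Psi} gives
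\begin{equation}\label{eq:recPsi}
(z+E(S)+Y_k)\Psi_z(k,S)-\sum_{S\to T}\Psi_z(k,T)=\ind{(k,S)=(k',S')}+\Psi_z(k+1,S\cup\{k+1\}),
\end{equation}
where the last term is absent for $k=n$. Combining \eqref{eq:bethe} and \eqref{eq:recPsi}, we find
\begin{multline}\label{eq:twoterms}
\big(z+E(X)+\eta\ind{\ell\in X}\big)F(X)-\sum_{\substack{X\to X''\\ \text{of type (a) or (b)}}}F(X'')\\
=\oint D_k(\lambda)\Big[\ind{(k,S)=(k',S')}+\Psi_z(k+1,S\cup\{k+1\})\Big]\prod_{j>k'}w_j^{\lambda'_j-1}\prod_{j>k}\frac{dw_j}{2\pi\ii}.
\end{multline}
We evaluate the two terms of the bracket separately.

\subsubsection*{Crossing the marked site}
The second term vanishes unless $k'\geq k+1$. In that case $w_{k+1}$ occurs only in the first column of $D_k(\lambda)$. The entry $\phi_{\lambda_i}(w)(w-u)^{k+1-i}$ of this column has all its poles inside $\cC$, and is equivalent to $w^{k+1-i-\lambda_i}$ at infinity. Its integral is therefore $1$ if $i=k+1$ and $\lambda_{k+1}=1$, and $0$ otherwise. The remaining minor is $D_{k+1}$. So the second term equals
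\[
\ind{\lambda_{k+1}=1}\,F\big(k+1,S\cup\{k+1\},(\lambda_{k+2},\dots,\lambda_n)\big),
\]
which is the contribution of the move (c).

\subsubsection*{Source term}
The first term equals $\ind{(k,S)=(k',S')}\det[d_{ij}]_{k<i,j\leq n}$, where
\[
d_{ij}=\oint_\cC\phi_{\lambda_i}(w)\,w^{\lambda'_j-1}(w-u)^{j-i}\frac{dw}{2\pi\ii}.
\]
We argue as in \cite{Sch97}. If $\lambda'_r>\lambda_r$ for some $r$, the integrand is a polynomial for all $i\leq r\leq j$. If $\lambda'_r<\lambda_r$ for some $r$, it is $O(w^{-2})$ at infinity for all $j\leq r\leq i$. In both cases there is a zero block whose two sizes add up to $n-k+1$, and the determinant vanishes. If $\lambda=\lambda'$, the behaviour at infinity gives $d_{ij}=0$ for $j<i$ and $d_{ii}=1$. The first term is thus $\ind{X=X'}$.

Equation \eqref{eq:twoterms} is therefore \eqref{eq:goal}, and \eqref{eq:green} is proved.

\subsection{Including the right reservoir}

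We set $\cG_z^{\ell,\eta}(A,A')=\varpi(A,A')\,G_z^{\ell,\eta}(A,A')$, $\wh\eta=\wh\epsilon-u$ and $A^-=A\setminus\{L\}$. \emph{For every initial distribution, every $A\subset[1,L]$ and $\mathrm{Re}\,z>0$, we have}
\begin{equation}\label{eq:full}
\begin{split}
\int_0^\infty e^{-zt}\av{\sigma_A}_t\,dt={}&\sum_{A'\subset[1,L]}\cG_z^{L,\wh h}(A,A')\av{\sigma_{A'}}_0\\
&+\wh g\,\ind{L\in A}\sum_{A'\subset[1,L-1]}\mathcal K_z(A^-,A')\av{\sigma_{A'}}_0,
\end{split}
\end{equation}
\emph{where}
\begin{equation}\label{eq:K}
\mathcal K_z=\frac{\cG_z^{L-1,\wh\eta}-\cG_{z+\wh\epsilon}^{L-1,-u}}{\wh\epsilon}
+\frac{\cG_z^{L-1,0}-\cG_z^{L-1,\wh\eta}}{\wh\eta}.
\end{equation}
When $\wh\eta=0$, the last quotient is understood as its limit. The values $\wh h$, $\wh\eta$, $-u$ and $0$ all exceed $-\kappa$. The corresponding denominators in \eqref{eq:fullset} are $z+E([1,L])+\wh h$ in the first three cases and $z+E([1,L-1])$ in the last, and have positive real part.

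To prove \eqref{eq:full}, let $\cH$ be the operator $H$ with each move multiplied by its weight. The inverse of a triangular matrix is a sum over sequences of off-diagonal steps, so $\cG_z^{\ell,\eta}=(z+\cH+\eta P_\ell)^{-1}$. By \eqref{eq:dual}, we have to invert $z+\cH+\wh hP_L-\wh gJ$, where $(JF)(A)=\ind{L\in A}F(A^-)$.

Write $\cG=\cG_z^{L,\wh h}$. No move adds the site $L$ to a set, so $J\cG J=0$ and the inverse is $\cG+\wh g\,\cG J\cG$. For $X\subset[1,L-1]$ we have
\[
E(X\cup\{L\})+\wh h=E(X)+\wh\epsilon-u\ind{L-1\in X}.
\]
Hence the diagonal block of $\cG$ on the sets containing $L$ is $\cG'=\cG_{z+\wh\epsilon}^{L-1,-u}$. The other diagonal block is $\cG^0=\cG_z^{L-1,0}$. This gives \eqref{eq:full} with $\mathcal K_z=\cG'\cG^0$.

It remains to remove the matrix product. Let $\cG^1=\cG_z^{L-1,\wh\eta}$ and $P=P_{L-1}$. Then
\[
(\cG')^{-1}=(\cG^1)^{-1}+\wh\epsilon\,(1-P)=(\cG^0)^{-1}+\wh\epsilon\,(1-P)+\wh\eta\,P.
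\]
Also $(1-P)\cG^1=(1-P)\cG^0$, since no move adds $L-1$ to a subset of $[1,L-1]$. The resolvent identity now yields
\[
\cG^1-\cG'=\wh\epsilon\,\cG'(1-P)\cG^0,\qquad \cG^0-\cG^1=\wh\eta\,\cG'P\cG^0.
\]
Dividing by $\wh\epsilon$ and $\wh\eta$ and adding, we get \eqref{eq:K}. The case $\wh\eta=0$ follows by continuity.

\section{Stationary $n$-point correlation functions\label{sec:stat}}

\subsection{General formula}

The stationary value $\av{\sigma_A}$ is the residue of \eqref{eq:full} at $z=0$. The only diagonal entry that vanishes at $z=0$ is that of the empty set. So only $A'=\emptyset$ contributes, and $\cG_{z+\wh\epsilon}^{L-1,-u}$ does not contribute. We therefore need
\[
Z^{\ell,\eta}(A)=\lim_{z\to0}z\,G_z^{\ell,\eta}(A,\emptyset).
\]

Let $A=\{x_1<\dots<x_n\}$ be a proper subset of $[1,\ell]$. Let $k+1$ be the first site outside $A$, and let $\lambda_i=x_i-i$. The empty set has coordinates $k'=n$, $S'=\emptyset$, so the last vertex of each path in \eqref{eq:Psi} gives the factor $1/z$. The other factors are regular at $z=0$ on the contour. Thus
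\begin{equation}\label{eq:Z}
Z^{\ell,\eta}(A)=\oint_\cC\!\cdots\!\oint_\cC
\det\Big[\phi_{x_i-i}(w_j)(w_j-u)^{j-i}\Big]_{k<i,j\leq n}\ \psi_{n,k}\prod_{j=k+1}^n\frac{dw_j}{2\pi\ii},
\end{equation}
\begin{equation}\label{eq:psi}
\psi_{n,k}=\sum_{\pi:\,(k,[1,k])\to(n,\emptyset)}\ \prod_{\substack{(r,T)\in\pi\\ (r,T)\neq(n,\emptyset)}}\frac1{E(T)+Y_r}.
\end{equation}
For the full set, $Z^{\ell,\eta}([1,\ell])=Z^{\ell,\eta}([2,\ell])/(E([1,\ell])+\eta)$.

\emph{The stationary correlation functions are, for all $A\subset[1,L]$,}
\begin{equation}\label{eq:stat}
\begin{split}
\av{\sigma_A}={}&\varpi(A)\,Z^{L,\wh h}(A)\\
&+\wh g\,\ind{L\in A}\,\varpi(A^-)\left[\frac{Z^{L-1,\wh\eta}(A^-)}{\wh\epsilon}
+\frac{Z^{L-1,0}(A^-)-Z^{L-1,\wh\eta}(A^-)}{\wh\eta}\right].
\end{split}
\end{equation}

If $\ell\notin A$, then $Z^{\ell,\eta}(A)$ depends neither on $\ell$ nor on $\eta$, and we denote it by $Z(A)$. This function obeys $HZ=0$ and $Z(\emptyset)=1$. In particular, for $1<x_1<\dots<x_n<L$,
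\begin{equation}\label{eq:interior}
\av{\sigma_{x_1}\cdots\sigma_{x_n}}=g^np^{\sum_i(x_i-1)}\oint\!\cdots\!\oint
\det\Big[w_j^{\,i-x_i}(w_j-u)^{j-i}\Big]_{i,j=1}^n\ \psi_{n,0}\prod_{j=1}^n\frac{dw_j}{2\pi\ii},
\end{equation}
on circles $|w_j|=r_0$ with $u<r_0<\kappa$. One rational function $\psi_{n,0}$ thus gives all interior $n$-point functions for all $L$. The sum \eqref{eq:psi} defining it has $1$, $2$ and $12$ terms for $n=1,2,3$.

\subsection{Densities and two-point function}

For $n=1$ we have $\psi_{1,0}=1/(\epsilon(\kappa-w_1))$, so
\begin{equation}\label{eq:one}
Z(\{x\})=\frac1{\epsilon\,\kappa^{x-1}},\qquad
\av{\sigma_x}=\Lambda\Gamma^{x-1}\ \ (x<L),\qquad
\av{\sigma_L}=\wh\Lambda+\frac p{\wh\epsilon}\,\Lambda\Gamma^{L-2}.
\end{equation}
These are the densities found in \cite{MR}.

For $n=2$, the two paths add up to
\begin{equation}
\psi_{2,1}(w_2)=\frac{\kappa+\epsilon+\nu-w_2}{\kappa\epsilon(\epsilon+\nu)(\kappa-w_2)(\kappa+\epsilon-w_2)},\qquad
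\psi_{2,0}=\frac{\psi_{2,1}(w_2)}{2\kappa-w_1-w_2}.
\end{equation}
The integral over $w_1$ is given by the only pole outside the contour. With $\bar w=2\kappa-w$, we get
\begin{equation}
\av{\sigma_i\sigma_j}=g^2p^{i+j-2}\Res_{w=0}\ \psi_{2,1}(w)
\left[\bar w^{1-i}w^{2-j}-\frac{w-u}{\bar w-u}\,\bar w^{2-j}w^{1-i}\right]
\end{equation}
for $1\leq i<j<L$ and $j\geq3$. The remaining value is $\av{\sigma_1\sigma_2}=g^2p/(\kappa\epsilon(\epsilon+\nu))$, for $L\geq3$.

\section{Comparison with the mean field approximation\label{sec:mf}}

In this section $A=\{x_1<\dots<x_n\}$, with $n\geq2$ and $x_n<L$. We assume $c_0\neq1$ and $\alpha\neq\gamma$, since otherwise both $\av{\sigma_A}$ and its mean field value vanish. We study the ratio
\begin{equation}
\fr(A)=\frac{\av{\sigma_A}}{\prod_{x\in A}\av{\sigma_x}}=\frac{Z(A)}{Z_{\rm mf}(A)},\qquad
Z_{\rm mf}(A)=\prod_{x\in A}Z(\{x\}).
\end{equation}

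\subsection{A strict inequality}

The mean field approximation always has the right sign and too large a modulus:
\begin{equation}
0<\fr(A)<1.
\end{equation}
The positivity of $Z$ follows by induction from $HZ=0$ and $E>0$. By \eqref{eq:one}, a move multiplies $Z_{\rm mf}$ by $\kappa$, or by $\kappa+h$ if it deletes the site $1$. Hence $\Xi=Z_{\rm mf}-Z$ obeys $\Xi(\emptyset)=0$ and
\[
E(X)\,\Xi(X)=\sum_{X\to X'}\Xi(X')+\nu\big(|X|-\cl(X)\big)Z_{\rm mf}(X).
\]
By induction $\Xi\geq0$, with strict inequality if a set containing two adjacent sites can be reached from $X$. Such a set is reached from $A$ by moving $x_2$ next to $x_1$.

\subsection{Correlations far from the left reservoir}

Let $\Delta(x)=\prod_{i<j}(x_j-x_i)$ and $q=u/\kappa\in(0,1)$. Let $N_1,\dots,N_n$ be independent random variables, where $N_i$ is a sum of $i-1$ independent geometric variables with law $(1-q)q^r$, $r\geq0$. We define the translation invariant polynomial
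\begin{equation}
V(x)=\mathbb E\,\Delta(x_1+N_1,\dots,x_n+N_n).
\end{equation}

\emph{Fix the rates, $n\geq2$ and $K>0$. As $m=x_1\to\infty$, uniformly for $x_n\leq m+K\sqrt m$ and $L>x_n$,}
\begin{equation}\label{eq:asym}
\av{\sigma_{x_1}\cdots\sigma_{x_n}}=\Lambda^n\,\Gamma^{\sum_i(x_i-1)}\ \frac{V(x)}{\Delta(x)}\
\Pf\left[\erf\Big(\frac{x_j-x_i}{2\sqrt m}\Big)\right]_{i,j=1}^n\big(1+o(1)\big).
\end{equation}
For odd $n$, the antisymmetric matrix is bordered by a last column of ones and the opposite last row.

When all separations are of order $\sqrt m$, we have $V/\Delta\to1$. The ratio $\fr(A)$ is then given by the Pfaffian alone, and depends on none of the rates. \emph{When the separations are fixed,}
\begin{equation}\label{eq:fixed}
\fr(A)\sim\frac{V(x)}{m^{n(n-1)/4}}\prod_{j=1}^n\frac{\Gamma_{\!E}(j/2)}{\sqrt\pi\,(j-1)!},
\end{equation}
where $\Gamma_{\!E}$ is Euler's function. For $n=2$ one has $V=x_2-x_1+u/\nu$, and these results give
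\begin{equation}
\begin{gathered}
\fr(\{m,m+r\})\sim\frac1{\sqrt{\pi m}}\Big(r+\frac{1+c_0}{c_1+c_2}\Big),\\
\av{n_mn_{m+r}}-\av{n_m}\av{n_{m+r}}\sim-\frac{\Lambda^2}4\,\Gamma^{2m+r-2}\erfc\Big(\frac r{2\sqrt m}\Big).
\end{gathered}
\end{equation}
The first line holds for fixed $r$, and the second for $1\leq r\leq K\sqrt m$.

\subsection{Proof of the asymptotics}

The constants $C,c>0$ below depend only on the rates, $n$ and $K$.

\subsubsection*{The amplitude as a Laplace transform}
Let $H_r$ be the operator $H$ on the subsets of $[1,r]$, and let $(\iota_rF)(S)=F(S\cup\{r\})$ for $S\subset[1,r-1]$. The recursion \eqref{eq:recPsi} gives
\[
\psi_{n,0}=Y_0^{-1}\Big(\iota_1(H_1+Y_1)^{-1}\iota_2\cdots(H_{n-1}+Y_{n-1})^{-1}\iota_nZ\Big)(\emptyset).
\]
On the contour $\mathrm{Re}\,Y_r>0$ for $r<n$, so each inverse is the integral of an exponential. This leads to
\[
\psi_{n,0}=\int_{0<s_1<\dots<s_n}e^{\sum_j(w_j-\kappa)s_j}\,\Theta(s)\,ds,
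\]
\[
\Theta(s)=\Big(\iota_1e^{-(s_2-s_1)H_1}\iota_2\cdots e^{-(s_n-s_{n-1})H_{n-1}}\iota_nZ\Big)(\emptyset).
\]
The matrix $H_r$ has a simple eigenvalue $0$, and its other eigenvalues are positive. Its right null vector is $Z$, and its left null vector is the evaluation at $\emptyset$. Hence $e^{-tH_r}$ is bounded for $t\geq0$, and $e^{-tH_r}F\to F(\emptyset)Z$ as $t\to\infty$. The function $\theta=\Theta/\prod_{i=1}^nZ(\{i\})$ is therefore bounded, and tends to $1$ when all gaps $s_{j+1}-s_j$ tend to infinity.

We introduce
\begin{equation}\label{eq:f}
\begin{gathered}
f_j(\mu,s)=\oint_{|w|=r_0}e^{(w-\kappa)s}\Big(\frac\kappa w\Big)^\mu\Big(\frac{w-u}\nu\Big)^{j-1}\frac{dw}{2\pi\ii},\\
(If)(\lambda)=\sum_{\mu>\lambda}(1-q)q^{\mu-\lambda-1}f(\mu).
\end{gathered}
\end{equation}
On the contour, $I$ multiplies the function $\mu\mapsto(\kappa/w)^\mu$ by $\nu/(w-u)$. Since $Z(\{x_i\})=\kappa^{-\lambda_i}Z(\{i\})$, formula \eqref{eq:interior} becomes
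\begin{equation}\label{eq:ratio}
\fr(A)=\int_{0<s_1<\dots<s_n}\theta(s)\,\det\big[(I^{i-1}f_j)(\lambda_i,s_j)\big]_{i,j=1}^n\,ds.
\end{equation}
Here $I$ acts on the first argument, and the powers of $\nu$ cancel in the determinant. All sums and integrals converge absolutely, because $|f_j(\mu,s)|\leq C(\kappa/r_0)^\mu e^{-(\kappa-r_0)s}$ and $q\kappa/r_0<1$.

\subsubsection*{An expansion with positive weights}
Let $f$ be a vector-valued function with $f(\mu)=O((\kappa/r_0)^\mu)$, and let $\lambda_1\leq\dots\leq\lambda_n$. We claim that
\begin{equation}\label{eq:wedge}
f(\lambda_1)\wedge If(\lambda_2)\wedge\dots\wedge I^{n-1}f(\lambda_n)
=\sum_{\lambda_1=\mu_1<\dots<\mu_n}W(\mu)\,f(\mu_1)\wedge\dots\wedge f(\mu_n),
\end{equation}
with weights independent of $f$ that satisfy
\begin{equation}\label{eq:W}
\begin{gathered}
0\leq W(\mu)\leq\mathbb P(\mu_i=x_i-1+N_i\text{ for all }i),\\
W(x_1-1,\dots,x_n-1)=(1-q)^{n(n-1)/2}.
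\end{gathered}
\end{equation}
This is an interlacing expansion of the type used in \cite{DW}, and we prove it by induction on $n$.

Apply the claim to the last $n-1$ factors, with $If$ in place of $f$. They become a combination of terms $If(\mu'_2)\wedge\dots\wedge If(\mu'_n)$, with $\lambda_2=\mu'_2<\dots<\mu'_n$. For $i=2,\dots,n-1$ in turn, subtract $q^{\mu'_{i+1}-\mu'_i}If(\mu'_{i+1})$ from $If(\mu'_i)$. This leaves the wedge product unchanged, and restricts the sum defining $If(\mu'_i)$ to $\mu'_i<\mu_i\leq\mu'_{i+1}$. The $\mu_i$ are then strictly increasing.

We have only discarded terms from the direct expansion of the left-hand side of \eqref{eq:wedge}, whose weights are the probabilities in \eqref{eq:W}. The term in which each $I$ shifts by exactly one is kept. This proves the claim.

We apply \eqref{eq:wedge} first to $f(\mu)=(1,\mu,\dots,\mu^{n-1})$, and then inside \eqref{eq:ratio}. We obtain
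\begin{equation}\label{eq:sums}
V(x)=\sum_\mu W(\mu)\Delta(\mu)\geq(1-q)^{n(n-1)/2},\qquad
\fr(A)=\sum_\mu W(\mu)\Phi(\mu),
\end{equation}
where $\Phi(\mu)=\int_{0<s_1<\dots<s_n}\theta(s)\det[f_j(\mu_i,s_j)]\,ds$.

\subsubsection*{Gaussian limit}
For $\mu>n$ and $s>0$, the circle in \eqref{eq:f} can be opened into any vertical line in $\mathrm{Re}\,w>0$. We set $\mu=m+v\sqrt m$, $\kappa s=m+\xi\sqrt m$ and $w=\kappa(1+\zeta/\sqrt m)$. Then $f_j(\mu,s)\,ds=\varphi_{m,j}(v,\xi)\,d\xi$, with
\[
\varphi_{m,j}(v,\xi)=\int_{\mathrm{Re}\,\zeta=\pm1}e^{\zeta(\sqrt m+\xi)}
\Big(1+\frac\zeta{\sqrt m}\Big)^{-m-v\sqrt m}\Big(1+\frac{\kappa\zeta}{\nu\sqrt m}\Big)^{j-1}\frac{d\zeta}{2\pi\ii}.
\]
We use this expression for all real $\xi$ and all real $|v|\leq K+1$, and choose the sign of $\mathrm{Re}\,\zeta$ opposite to that of $\xi$.

The integrand tends to $e^{\zeta^2/2+\zeta(\xi-v)}$, uniformly in $v$. The integral of this limit is $\varphi(\xi-v)$, where $\varphi$ is the standard normal density. For $\zeta=\pm1+\ii y$ and large $m$, the product of the first two factors has modulus at most
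\[
Ce^{-|\xi|}\Big(1+\frac{y^2}{4m}\Big)^{-m/4}.
\]
This bound decreases with $m$, so for large $m$ it is dominated by any prescribed negative power of $1+|y|$. The third factor is at most $C|\zeta|^{n-1}$. Each derivative in $v$ inserts $-\sqrt m\log(1+\zeta/\sqrt m)$, which tends to $-\zeta$ and has modulus at most $2|\zeta|$. By dominated convergence, for $0\leq r<n$,
\begin{equation}\label{eq:clt}
|\partial_v^r\varphi_{m,j}(v,\xi)|\leq Ce^{-|\xi|},\qquad
\sup_{|v|\leq K+1}\big|\partial_v^r\varphi_{m,j}(v,\xi)-\partial_v^r\varphi(\xi-v)\big|\to0.
\end{equation}

Now write $\mu_i=m+v_i\sqrt m$. The quotient $\det[\varphi_{m,j}(v_i,\xi_j)]/\Delta(v)$ is the determinant of the divided differences of $\varphi_{m,j}(\cdot,\xi_j)$ at $v_1,\dots,v_i$. A divided difference of order $r$ is an average of $\partial_v^r/r!$, so \eqref{eq:clt} controls these entries. For fixed $\xi_1<\dots<\xi_n$, we have $s_1>0$ for large $m$, and $\theta(s)\to1$. Dominated convergence in $\xi$ gives, uniformly for $|v_i|\leq K+1$,
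\begin{equation}\label{eq:Phi}
\frac{\Phi(\mu)}{\Delta(v)}=\Omega(v)+o(1),\qquad
\Omega(v)=\frac1{\Delta(v)}\int_{\xi_1<\dots<\xi_n}\det[\varphi(\xi_j-v_i)]\,d\xi.
\end{equation}

Three classical formulas describe $\Omega$. The Harish-Chandra--Itzykson--Zuber formula \cite{Me} states that
\[
\frac{\det[e^{v_i\xi_j}]}{\Delta(v)\Delta(\xi)}=\prod_{r=0}^{n-1}\frac1{r!}\int_{U(n)}e^{\mathrm{tr}(\mathrm{diag}(v)\,\mathsf U\,\mathrm{diag}(\xi)\,\mathsf U^*)}\,d\mathsf U,
\]
with the normalised Haar measure. It shows that $\Omega$ is continuous and strictly positive on $\mathbb R^n$. Mehta's integral \cite{Me},
\[
\int_{\mathbb R^n}|\Delta(\xi)|\prod_j\varphi(\xi_j)\,d\xi=\prod_{j=1}^n\frac{\Gamma_{\!E}(1+j/2)}{\Gamma_{\!E}(3/2)},
\]
then shows that $\Omega(0)$ is the product in \eqref{eq:fixed}. Finally, de Bruijn's formula \cite{dB} gives
\begin{equation}\label{eq:dB}
\Delta(v)\Omega(v)=\Pf\Big[\iint\mathrm{sgn}(\xi'-\xi)\,\varphi(\xi-v_i)\varphi(\xi'-v_j)\,d\xi\,d\xi'\Big]
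=\Pf\Big[\erf\Big(\frac{v_j-v_i}2\Big)\Big],
\end{equation}
with the bordering described above for odd $n$.

\subsubsection*{Summation}
The first bound of \eqref{eq:clt}, taken with $m=\mu_i$ and $v=0$, gives $\int_0^\infty|f_j(\mu_i,s)|\,ds\leq C$. So $|\Phi(\mu)|\leq C$ for every term of \eqref{eq:sums}. The variables $N_i$ have exponential tails and $\Delta$ is a polynomial. By \eqref{eq:W}, the terms with $\mu_i-x_i>m^{1/4}$ for some $i$ therefore contribute $O(e^{-cm^{1/4}})$ to both sums in \eqref{eq:sums}.

In the other terms, $v_i=v_i^0+O(m^{-1/4})$, where $v^0_i=(x_i-m)/\sqrt m$. Since $\Omega$ is continuous and positive, \eqref{eq:Phi} gives, uniformly,
\[
\Phi(\mu)=m^{-n(n-1)/4}\Delta(\mu)\,\Omega(v^0)\big(1+o(1)\big).
\]
All terms $W(\mu)\Delta(\mu)$ are non-negative and $V(x)$ is bounded below. Summing, we get
\[
\fr(A)=m^{-n(n-1)/4}\,V(x)\,\Omega(v^0)\big(1+o(1)\big).
\]
With \eqref{eq:dB} and \eqref{eq:one}, this is \eqref{eq:asym}. For fixed separations $v^0\to0$, which gives \eqref{eq:fixed}.

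\section{Conclusion}

We have replaced the recursion of \cite{MR} by closed formulas for all correlation functions, stationary or not. They show that the error of the mean field approximation is as large as the effect it describes. Deep in the boundary layer, a product of $n$ neighbouring spins has the exponential decay predicted by mean field, but is smaller by a factor of order $m^{-n(n-1)/4}$. Factorisation is approached only when the separations are large compared with $\sqrt m$.

Some questions remain open. The amplitude $\psi_{n,k}$ is a finite sum whose length grows quickly with $n$, and we have not found a product form for it. We have given an $R$-matrix for the bulk, but have not decided whether the reservoirs are compatible with a reflection equation. We have not constructed a matrix ansatz algebra either. Finally, the marked site uses only the one-sided nature of the moves, so it may be useful for other boundary interactions that do not preserve integrability.

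\end{document}
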